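\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\oPic}{\overline{\mathrm{Pic}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Klog}{\omega_{\log}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Double Hurwitz numbers and the cohomology of a universal Picard stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

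\begin{document}
\maketitle

\noindent{\em Abstract.} Goulden, Jackson and Vakil predicted that double Hurwitz numbers are governed by a compactified universal Picard variety. Do and Lewa\'nski obtained ELSV formulas for the one-part numbers, using spaces or classes built from roots of line bundles whose order is the degree of the cover.

We prove three formulas for all double Hurwitz numbers. They live on a smooth Picard stack of the predicted dimension, which depends neither on the ramification orders nor on their chamber of polynomiality. The first exhibits the Hurwitz number as the growth rate of a single cohomology group of a tautological line bundle. The other two are exact, and recover it from finitely many Euler characteristics or Chern characters. The stack is not separated, and we show that proper Deligne--Mumford stacks cannot take its place. Finally, we treat arbitrary completed cycles, at the level of cohomology classes on moduli spaces of stable curves.

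\medskip
\noindent{\em Mathematics Subject Classification.} 14H10, 14H40, 14N10, 14N35

\tableofcontents

\section{Introduction} \label{sec:intro}

The ELSV formula~\cite{ELSV} converts the count of covers of $\mathbb P^1$ with one non-simple branch point into an integral over $\oM_{g,n}$. The counts with two non-simple branch points are expected to have a similar origin.

\begin{definition}
Let $\mu=(\mu_1,\dots,\mu_m)$ and $\nu=(\nu_1,\dots,\nu_n)$ be tuples of positive integers with the same sum $d$, and put $r=2g-2+m+n$. The double Hurwitz number $H_{g;\mu,\nu}$ counts connected genus $g$ covers of $\mathbb P^1$ with profile $\mu$ over $\infty$, profile $\nu$ over $0$, and simple branching over $r$ further fixed points. The preimages of $0$ and $\infty$ are labelled, and each cover is weighted by the reciprocal of its number of label-preserving automorphisms. We write $h_{g;\mu,\nu}=H_{g;\mu,\nu}/r!$.
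\end{definition}

Goulden, Jackson and Vakil~\cite{GJV} showed that these numbers are piecewise polynomial of degree $4g-3+m+n$. This is the dimension of the universal Picard variety over $\mathcal M_{g,m+n}$, and they set the goal of deriving double Hurwitz numbers from a compactification of a universal Picard variety. They made a precise conjecture in the one-part case $\nu=(d)$. Extensions of it, one chamber of polynomiality at a time, are discussed in~\cite{CJM2,Joh}.

The main theorem of Do and Lewa\'nski~\cite{DL} addresses the one-part case.

\begin{theorem}[Do and Lewa\'nski]
For $2g-2+m>0$,
\[
h_{g;\mu,(d)}=d^{2-g}\int_{\oM_{g,m}}\frac{\epsilon_*\mathrm{Chiodo}^{[d]}_{g,m}(d,d;-\mu_1,\dots,-\mu_m)}{\prod_{i=1}^m(1-\mu_i\psi_i)}.
\]
There are equivalent integrals over $\oM_{g,m+g}$, over a space of $d$th roots, and over a space of maps to $\mathcal B\Z_d$.
\end{theorem}

For general profiles there are formulas using maps to the classifying space of a large cyclic group~\cite{JPT}, Chiodo classes~\cite{BDKLM}, chamber-dependent boundary cycles~\cite{CM}, and logarithmic double ramification cycles~\cite{CMR}. None of these takes place on a Picard variety. On the Picard side, Bae, Molcho and Pixton~\cite{BMP} relate pushforwards from compactified Jacobians to the double ramification cycle formula, which is polynomial in the ramification orders.

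We use the stack $\oPic^K_{g,m+n}$ of rank one torsion-free sheaves $F$ on stable curves such that $\chi(F)=K$ and no quotient of $F$ has negative Euler characteristic. The profiles enter only through the line bundle
\[
\cL=\bigotimes_{i=1}^m F|_{p_i}^{\mu_i}\otimes\bigotimes_{j=1}^n F|_{p_{m+j}}^{-\nu_j}.
\]
Our main result is Theorem~\ref{thm:main}. Its first formula implies, unless $m=n=1$ and $d$ is even, that
\[
h_{g;\mu,\nu}=\lim_{K\to\infty}\frac{(r-1)!}{K^{r-1}}\,\dim H^{3g-3+m+n}\big(\oPic^K_{g,m+n},\cL\big),
\]
and that all other cohomology groups grow more slowly. Its second and third formulas involve no limit, and the third has no exceptional case. One space serves every chamber and every wall, and the displayed formula contains no signs.

These are Riemann--Roch formulas on a non-separated stack. We do not prove the Goulden--Jackson--Vakil conjecture in its literal form. Section~\ref{sec:properties} explains why a chamber-independent formula of our kind cannot hold on proper Deligne--Mumford stacks.

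The proof computes cohomology one Harder--Narasimhan stratum at a time. This technique is due to Teleman and Woodward~\cite{TW}. It was applied to line bundles on varying nodal curves by Frenkel, Teleman and Tolland~\cite{FTT}, and put in general form by Halpern-Leistner~\cite{HL}. The new observation is that the dominant strata are indexed by the monodromy graphs of Cavalieri, Johnson and Markwig~\cite{CJM1}, and that their local cohomology supplies the correct multiplicities.

The remaining sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:background} recalls monodromy graphs, defines the Picard stack, and describes its strata.
\item Section~\ref{sec:main} contains Theorem~\ref{thm:main} and its proof.
\item Section~\ref{sec:properties} compares the formulas with the expectations of Goulden, Jackson and Vakil, and relates them to double ramification cycles.
\item Section~\ref{sec:verification} works out two examples.
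\item Section~\ref{sec:completed} proves a cycle-valued formula for arbitrary completed cycles.
\end{itemize}

\section{Background} \label{sec:background}

We work over $\mathbb C$, and Chern characters take values in rational cohomology. We consider curves of genus $g$ with $N\geq1$ markings, where $r=2g-2+N>0$, and a vector $x\in\Z^N$ with sum zero. For Hurwitz numbers, $N=m+n$ and $x=(\mu,-\nu)$.

\subsection{Monodromy graphs}

Let $\Gamma$ be a stable graph with vertex set $V$ and edge set $E$, and let $\iota_\Gamma:\prod_v\oM_{g_v,N_v}\to\oM_{g,N}$ be the gluing map. Put $r_v=2g_v-2+N_v$, so that $\sum_v r_v=r$.

Suppose that each edge $e$ is oriented from a vertex $e^-$ to a vertex $e^+$, with no directed cycles. Given $w:E\to\Z_{>0}$, define $x(v)\in\Z^{N_v}$ to have the entry $x_i$ at the leg $i$, the entry $w_e$ at an outgoing edge $e$, and the entry $-w_e$ at an incoming edge $e$. We call $w$ a {\em flow} if every $x(v)$ has sum zero. Since the orientation is acyclic, there are finitely many flows.

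\begin{theorem}[Cavalieri, Johnson and Markwig~\cite{CJM1,CJM2}] \label{thm:CJM}
We have
\[
H_{g;\mu,\nu}=\sum_\Gamma\frac1{|\Aut\,\Gamma|}\sum_{\textnormal{flows }w}\ \prod_{e\in E}w_e.
\]
The sum is over loopless trivalent stable graphs with $r$ vertices of genus zero, numbered $0,1,\dots,r-1$. Edges point towards the larger number, and automorphisms preserve the numbering.
\end{theorem}

\subsection{Torsion-free sheaves and the Picard stack}

A {\em sheaf} on a stable curve will mean a torsion-free sheaf of rank one on every component. Let $\fT$ be the stack of stable marked curves with a sheaf $F$. We write $\pi$ for the map to $\oM_{g,N}$ from $\fT$ or from any open substack. A {\em subcurve} $Y$ is a union of components, and $F_Y$ denotes the restriction of $F$ to $Y$ modulo torsion. These are all the torsion-free quotients of $F$. Define the line bundle
\[
\cL_x=\bigotimes_{i=1}^N F|_{p_i}^{\,x_i}.
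\]

We need the local structure of $\fT$~\cite{Fal,CKV}. Near a node where $F$ is not locally free, the versal curve is $uv=yz$. The versal sheaf has generators $m^-,m^+$ and relations
\begin{equation} \label{eq:local}
u\,m^-=z\,m^+,\qquad v\,m^+=y\,m^-.
\end{equation}
The functions $y,z$ for these nodes, together with the smoothing parameters $t$ of the other nodes, are part of a coordinate system on the smooth versal base. In particular, $\fT$ is smooth and $\pi$ is flat.

\begin{definition}
For $K\geq0$, let $\oPic^K_{g,N}$ be the stack of stable marked curves with a sheaf $F$, trivialised at $p_1$, such that
\[
\chi(F)=K\qquad\text{and}\qquad\chi(F_Y)\geq0\ \text{ for every subcurve }Y.
\]
\end{definition}

Without the trivialisation, these conditions define a substack of $\fT$ isomorphic to $\oPic^K_{g,N}\times\mathcal B\Gm$. Scalars act trivially on $\cL_x$, so its cohomology is the same on both stacks. We use them interchangeably.

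\subsection{Harder--Narasimhan strata}

A {\em polarisation} is a class $\ell=\varepsilon\Klog+\sum c_ip_i$ with rational $\varepsilon>0$ and $c_i\geq0$, where $\Klog=\omega_C(\sum p_i)$. Its degree $\ell(Y)$ on a non-empty subcurve is positive. The slope of a sheaf $G$ on $Y$ is $\chi(G)/\ell(Y)$, and $G$ is {\em semistable} if no quotient has smaller slope.

Semistable sheaves of fixed Euler characteristic form an open substack of finite type. It has a good moduli space that is proper over $\oM_{g,N}$~\cite{Sim,Alp}. Hence $R\pi_*$ of a line bundle on it is bounded with coherent cohomology, and the same holds after base change.

The Harder--Narasimhan filtration of $F$ cuts $C$ into subcurves, one for each slope, with the larger slopes occurring in the subsheaves. Let $C_v$ be the connected components of these subcurves. Each carries a semistable sheaf $G_v$, and we put $\delta_v=\chi(G_v)$ and $s_v=\delta_v/\ell(C_v)$. The $C_v$ and the nodes between them form a stable graph $\Gamma$, in which the two ends of an edge have different slopes. We orient each edge towards the larger slope and call $\tau=(\Gamma,\delta)$ the {\em type} of $F$. For any polarisation, $\oPic^K_{g,N}$ consists of the sheaves with all $\delta_v\geq0$ and $\sum\delta_v=K$.

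Let $\cS_v$ be the stack of semistable sheaves of Euler characteristic $\delta_v$ over $\oM_{g_v,N_v}$. For an edge $e$, let $T_e^\pm$ be the tangent lines to $C_{e^\pm}$ at the node, and put
\[
A_e=G_{e^-}|_e\otimes G_{e^+}|_e^{-1}.
\]

\begin{lemma} \label{lem:strata}
The sheaves of type $\tau$ form a smooth locally closed substack $\fS_\tau\subset\fT$ of codimension $|E|$. It is the quotient by $\Aut\,\tau$ of the total space of the vector bundle $\bigoplus_e A_e^{-1}\otimes T_e^+$ over $\prod_v\cS_v$. On this total space, the normal bundle is the pullback of $\bigoplus_e A_e\otimes T_e^-$.

If an open substack is a finite union of strata, they can be ordered so that the union of each initial segment is open.
\end{lemma}

\begin{proof}
The Harder--Narasimhan polygon is upper semicontinuous. The sheaves with a given polygon form a locally closed substack, which represents families with a filtration whose graded pieces are flat and fibrewise semistable~\cite{Nit}.

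Near an edge $e$, such a filtration amounts to a flat quotient of $F$ deforming its torsion-free restriction to the branch $e^-$. Suppose that $F$ is not locally free at $e$, and use~\eqref{eq:local} with this branch given by $u=0$. The quotient is freely generated by $m^-$ over power series in $v$. If $m^+=c(v)\,m^-$ in the quotient, then $v\,c(v)=y$. This forces $y=0$ and $c=0$, and hence $u\,m^-=0$. Conversely, the quotient exists when $y=0$. If $F$ is locally free at $e$, the same argument gives the equation $t=0$.

Semistability is open, so the stratum is locally cut out by one coordinate for each edge. It is therefore smooth of codimension $|E|$, and the type is locally constant along it. Ordering the strata compatibly with their polygons proves the last assertion.

Labelling the nodes and pieces by $\Gamma$ gives an $\Aut\,\tau$-torsor over $\fS_\tau$. A labelled family consists of the sheaves $G_v$ and, near each edge, an extension
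\[
0\to G_{e^+}\to F\to G_{e^-}\to0.
\]
Such extensions have no automorphisms, and are classified by maps $\zeta_e:G_{e^-}|_e\to G_{e^+}(e)|_e$. Explicitly, $F$ consists of pairs $(f^-,f^+)$, where $f^+$ has at most a simple pole, with polar part $\zeta_e(f^-|_e)$. Thus $\zeta_e$ is a section of $A_e^{-1}\otimes T_e^+$. Any choice of the $G_v$ and $\zeta_e$ gives a sheaf of type $\tau$, by uniqueness of the filtration.

Finally, $d\pi$ maps the normal bundle of the stratum to the normal bundle $\bigoplus_eT_e^-\otimes T_e^+$ of $\iota_\Gamma$. The smoothing parameter in~\eqref{eq:local} is $yz$, and $z$ equals $\zeta_e$ up to a unit. At a locally free node, $\zeta_e$ is itself a unit. So $d\pi$ is locally diagonal with entries $\zeta_e$. It identifies the normal bundle with
\[
\bigoplus_eT_e^-\otimes T_e^+\otimes(A_e^{-1}\otimes T_e^+)^{-1}=\bigoplus_eA_e\otimes T_e^-. \qedhere
\]
\end{proof}

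\section{Formulas for all double Hurwitz numbers} \label{sec:main}

Write $D=3g-3+N$, and let $[\mathrm{pt}]\in H^{2D}(\oM_{g,N})$ be the class of integral one.

\begin{theorem} \label{thm:main}
Let $N=m+n$ and $x=(\mu,-\nu)$, and suppose that $r>0$. Then $\cL_x$ has finite-dimensional total cohomology on each $\oPic^K_{g,N}$, and the following formulas hold. In the first two, assume that $N\geq3$ or that $d$ is odd.
\begin{itemize}
\item Dimensions of cohomology groups. As $K\to\infty$,
\begin{equation} \label{eq:dim}
\dim H^i(\oPic^K_{g,N},\cL_x)=
\begin{cases}
h_{g;\mu,\nu}\,\dfrac{K^{r-1}}{(r-1)!}+O(K^{r-2})&\text{if }i=D,\\[2mm]
O(K^{r-2})&\text{if }i\neq D.
\end{cases}
\end{equation}
\item Euler characteristics. There is a polynomial $P\in\Z[q]$ of degree less than $\binom{r+1}2$ such that
\begin{equation} \label{eq:euler}
\sum_{K\geq0}\chi(\oPic^K_{g,N},\cL_x)\,q^K=\frac{P(q)}{\prod_{i=1}^r(1-q^i)},\qquad P(1)=(-1)^DH_{g;\mu,\nu}.
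\end{equation}
\item Chern characters. There is a polynomial $\mathsf P\in H^*(\oM_{g,N})[q]$ of degree less than $\binom{r+1}2$ such that
\begin{equation} \label{eq:chern}
\sum_{K\geq0}\ch\big(R\pi_*(\cL_x|_{\oPic^K_{g,N}})\big)\,q^K=\frac{\mathsf P(q)}{\prod_{i=1}^r(1-q^i)},\qquad \mathsf P(1)=(-1)^DH_{g;\mu,\nu}\,[\mathrm{pt}].
\end{equation}
\end{itemize}
\end{theorem}

By the degree bounds, \eqref{eq:euler} and~\eqref{eq:chern} determine the Hurwitz number from the terms with $K<\binom{r+1}2$.

\subsection{A localisation formula}

Fix any polarisation and any $x$ with sum zero. For a type $\tau$, define a complex on $\oM_{g,N}$ by
\begin{equation} \label{eq:Ctau}
\cC_\tau=\bigg(\iota_{\Gamma*}\bigoplus_{\text{flows }w}\Big(\boxtimes_vR\pi_*(\cL_{x(v)}|_{\cS_v})\Big)\otimes\bigotimes_{e\in E}\bigoplus_{a=1}^{w_e}(T_e^-)^{a}\otimes(T_e^+)^{a-w_e}\bigg)^{\Aut\,\tau}[-|E|].
\end{equation}
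The group acts in the natural way, twisted by the sign of its action on $E$. The complex $\cC_\tau$ is bounded with coherent cohomology.

\begin{proposition} \label{prop:local}
Let $\mathcal U\subset\fT$ be an open substack that is a finite union of strata. Then $R\pi_*(\cL_x|_{\mathcal U})$ has a finite filtration by exact triangles, and the direct sum of its graded pieces is $\bigoplus_{\fS_\tau\subset\mathcal U}\cC_\tau$. Moreover,
\begin{equation} \label{eq:chCtau}
\ch(\cC_\tau)=\frac{(-1)^{|E|}}{|\Aut\,\tau|}\sum_{\textnormal{flows }w}\iota_{\Gamma*}\bigg[\prod_v\ch\big(R\pi_*(\cL_{x(v)}|_{\cS_v})\big)\prod_e\frac{\exp(w_e\psi_e^+)-\exp(-w_e\psi_e^-)}{\psi_e^++\psi_e^-}\bigg],
\end{equation}
where $\psi_e^\pm=-c_1(T_e^\pm)$.
\end{proposition}

\begin{proof}
Add the strata one at a time, in the order given by Lemma~\ref{lem:strata}. Adding $\fS_\tau$ changes the pushforward, through the excision triangle, by the pushforward of the local cohomology of $\cL_x$ along $\fS_\tau$. As the stratum is smooth, this local cohomology is a single sheaf in degree $|E|$. It has an exhaustive filtration by order of pole, with graded pieces
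\[
\cL_x\otimes\det\mathcal N\otimes\mathrm{Sym}^j\mathcal N,\qquad j\geq0,
\]
where $\mathcal N$ is the normal bundle.

Pass to the vector bundle of Lemma~\ref{lem:strata} and push forward to its base $\prod_v\cS_v$. The graded pieces add up to
\[
\cL_x\otimes\bigotimes_e\ \bigoplus_{a\geq1,\,c\geq0}(A_e\otimes T_e^-)^a\otimes(A_e^{-1}\otimes T_e^+)^{-c}.
\]
Put $w_e=a+c$. Then $\cL_x\otimes\bigotimes_eA_e^{w_e}=\boxtimes_v\cL_{x(v)}$. The scalar automorphisms of $G_v$ act on $\cL_{x(v)}$ with weight equal to the sum of the entries of $x(v)$, so the derived pushforward vanishes unless $w$ is a flow. Only finitely many graded pieces survive. Taking invariants under $\Aut\,\tau$ gives~\eqref{eq:Ctau}, with the sign character coming from $\det\mathcal N$.

For~\eqref{eq:chCtau}, apply Grothendieck--Riemann--Roch to the finite representable map $[\prod_v\oM_{g_v,N_v}/\Aut\,\tau]\to\oM_{g,N}$. With $\sigma=\psi_e^++\psi_e^-$, the edge $e$ contributes
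\[
\frac{\exp(\sigma)-1}{\sigma}\sum_{a=1}^{w_e}\exp(w_e\psi_e^+-a\sigma)=\frac{\exp(w_e\psi_e^+)-\exp(-w_e\psi_e^-)}{\sigma}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $\ell=\Klog$, so that $s_v=\delta_v/r_v$. The stack $\oPic^K_{g,N}$ is open and has finitely many types, so Proposition~\ref{prop:local} applies and shows that its cohomology is finite-dimensional.

\medskip
\noindent{\em Step 1: periodicity.} Let $\tau$ be a type with non-negative slopes, whose distinct values are $s_1<\dots<s_k$. Let $n_j$ be the sum of the $r_v$ over the vertices of slope at least $s_j$. Then
\[
r=n_1>n_2>\dots>n_k\geq1.
\]
Tensor $G_v$ with $\Klog$ at every vertex of slope at least $s_j$. This raises $s_j,\dots,s_k$ by one and $K$ by $n_j$. It preserves the orientation and the automorphism group. It also preserves $\cC_\tau$, because the residue trivialises $\Klog$ canonically at all markings and nodes.

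Call $\tau$ {\em reduced} if $s_1<1$ and $s_j-s_{j-1}\leq1$ for $2\leq j\leq k$. There are finitely many reduced types. Every type with non-negative slopes arises from a unique reduced type by applying each of the $k$ operations a unique number of times. Hence, for any invariant $I$ of complexes,
\begin{equation} \label{eq:series}
\sum_{\tau}I(\cC_\tau)\,q^{K(\tau)}=\sum_{\tau\text{ reduced}}\frac{I(\cC_\tau)\,q^{K(\tau)}}{\prod_{j=1}^k(1-q^{n_j})},\qquad\text{where }K(\tau)=\sum_v\delta_v.
\end{equation}
For a reduced type, setting $s_0=0$, we have $K(\tau)=\sum_jn_j(s_j-s_{j-1})<\sum_jn_j$.

Take $I$ to be the Euler characteristic or the Chern character. The $n_j$ are distinct elements of $\{1,\dots,r\}$, so we obtain polynomials $P$ and $\mathsf P$ with the stated degree bound. Their values at $q=1$ are the sums of $I(\cC_\tau)$ over the reduced types with $k=r$.

\medskip
\noindent{\em Step 2: the types with $k=r$.} Such a type has one vertex of each slope, and every vertex has $r_v=1$. If it is reduced, its slopes are $0,1,\dots,r-1$. A vertex with $(g_v,N_v)=(1,1)$ admits no flow, since the only entry of $x(v)$ is non-zero. So the contributing reduced types are exactly the numbered graphs of Theorem~\ref{thm:CJM}, and they have $|E|=D$.

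Each $\cS_v$ is now $\mathcal B\Gm$. Therefore $\cC_\tau$ is a sheaf supported at one point and placed in degree $D$. Equation~\eqref{eq:chCtau} gives
\[
\ch(\cC_\tau)=\frac{(-1)^D}{|\Aut\,\tau|}\sum_w\prod_ew_e\,[\mathrm{pt}].
\]
Together with Theorem~\ref{thm:CJM}, this proves~\eqref{eq:chern}.

\medskip
\noindent{\em Step 3: automorphisms.} For the types of Step 2, the cohomology of $\cC_\tau$ is $W^{\Aut\,\tau}$ in degree $D$. Here $W$ is the direct sum over flows in~\eqref{eq:Ctau}, which has dimension $\sum_w\prod_ew_e$. We claim that each $\gamma\neq1$ in $\Aut\,\tau$ has trace zero on $W$.

The element $\gamma$ fixes every vertex and leg, so it exchanges some pairs of parallel edges. Let $V_\gamma$ be the set of their endpoints. At $v\in V_\gamma$, it acts on $C_v\cong\mathbb P^1$ as the involution that exchanges two special points. So it acts by $-1$ on the tangent line at the third. On the other components it acts trivially.

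Only flows fixed by $\gamma$ contribute to the trace. For such a flow, the two exchanged edges at $v\in V_\gamma$ have the same weight and direction. The third half-edge at $v$ therefore has even weight.

If $V_\gamma=V$, then $\Gamma$ is a chain of double edges joined by single edges. In that case $N=2$ and $d$ is even, which we have excluded. Otherwise some edge $e$ joins $V_\gamma$ to its complement. Its weight is even, and $\gamma$ acts by $-1$ on exactly one of $T_e^\pm$. The trace on the tensor factor belonging to $e$ is then $\sum_{a=1}^{w_e}(-1)^a=0$. This proves the claim.

It follows that $\dim W^{\Aut\,\tau}=\dim W/|\Aut\,\tau|$. By Theorem~\ref{thm:CJM}, these dimensions add up to $H_{g;\mu,\nu}$, which proves~\eqref{eq:euler}.

\medskip
\noindent{\em Step 4: dimensions.} Apply~\eqref{eq:series} with $I$ equal to the total dimension of cohomology, separately for each $k$. The types with $k<r$ contribute $O(K^{r-2})$ in total. The types with $k=r$ contribute only in degree $D$, and their total contribution is
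\[
H_{g;\mu,\nu}\cdot[q^K]\,\frac{q^{\binom r2}}{\prod_{i=1}^r(1-q^i)}=H_{g;\mu,\nu}\,\frac{K^{r-1}}{r!\,(r-1)!}+O(K^{r-2}).
\]
The filtration of Proposition~\ref{prop:local} now bounds the total cohomology outside degree $D$ by $O(K^{r-2})$. The Euler characteristic then determines the cohomology in degree $D$ up to the same error. This proves~\eqref{eq:dim}. \qed

\section{Properties of the formulas} \label{sec:properties}

\subsection{Comparison with the predictions of Goulden, Jackson and Vakil}

{\bf The space.} The stack $\oPic^K_{g,N}$ is smooth, irreducible and of finite type, and has dimension $4g-3+N$. It contains the universal Picard variety of degree $K+g-1$ over $\mathcal M_{g,N}$ as a dense open substack. Every one-parameter family in that open substack has a limit after a finite base change, since semistable limits exist. The limit need not be unique. The stack is independent of the ramification orders, and even of the division of the markings between $\mu$ and $\nu$.

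\medskip
\noindent{\bf The classes.} The class $c_1(\cL_x)$ is tautological and linear in $x$. The chambers of polynomiality arise from stabiliser groups, since a stratum contributes only when the signs of the partial sums of $x$ allow a flow. The formulas do not have the denominator $\prod(1-\mu_i\Psi_i)$ or the rank $2g$ bundle of the original conjecture.

\medskip
\noindent{\bf Properness.} No analogue of~\eqref{eq:euler} holds on proper Deligne--Mumford stacks that are independent of $x$, with line bundles of the form $\bigotimes_iL_i^{x_i}$. On such stacks, Riemann--Roch makes each Euler characteristic a quasi-polynomial in $x$. The number $P(1)$ is a fixed linear combination of finitely many of them, so it would also be a quasi-polynomial. However, for $m=n=2$ we have~\cite{GJV}
\begin{equation} \label{eq:max}
H_{0;\mu,\nu}=2\max(\mu_1,\mu_2,\nu_1,\nu_2),
\end{equation}
which is not a quasi-polynomial. The same example excludes any integral over a fixed proper Deligne--Mumford stack whose integrand is polynomial in $x$.

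\subsection{The leading Chern character}

Let $\DR_g(x)\in H^{2g}(\oM_{g,N})$ be the double ramification cycle. We use the following description of it~\cite[Theorem 1 and Section 3.7]{BHPSS}. Let $J\to\oM_{g,N}$ be the family of Jacobians of line bundles of multidegree zero. Let $Z\subset J$ be the closure of the section $\cO(-\sum x_ip_i)$ over $\mathcal M_{g,N}$. Then $\DR_g(x)$ is the pullback of $[Z]$ along the zero section.

The next result will be needed in Section~\ref{sec:completed}. Closely related formulas for fine compactified Jacobians appear in~\cite{BMP}, and the support estimate in the proof follows Arinkin~\cite{Ari}.

\begin{proposition} \label{prop:DR}
Let $\cS$ be the stack of semistable sheaves for any polarisation and Euler characteristic, and let $x\in\Z^N$ have sum zero. Then
\[
\ch\big(R\pi_*(\cL_x|_{\cS})\big)=(-1)^g\,\DR_g(x)+\textnormal{terms of codimension greater than }g.
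\]
\end{proposition}

\begin{proof}
Let $M$ be the universal line bundle of $J$, trivialised at $p_1$. On $J\times_{\oM_{g,N}}\cS$, put
\[
\mathcal P=\cL_x\otimes\det R\Gamma(F\otimes M)\otimes\det R\Gamma(F)^{-1}.
\]
Its derived pushforward $\mathcal K$ to $J$ is perfect, and commutes with base change because $\pi$ is flat. Along the zero section, $\mathcal K$ restricts to $R\pi_*(\cL_x|_{\cS})$.

Suppose that $(C,M)$ lies in the support of $\mathcal K$. Write $M(\sum x_ip_i)=\cO(\sum c_zz)$, where the points $z$ are smooth. On the fibre $\cS_C$, we have $\mathcal P\cong\bigotimes_zF|_z^{c_z}$.

Consider the pairs consisting of a line bundle $M'\in J_C$ and a non-zero vector in $\bigotimes_zM'|_z^{c_z}$. They form a commutative extension of $J_C$ by $\Gm$. This group acts on $(\cS_C,\mathcal P)$ by tensor product. It therefore acts on the non-zero finite-dimensional space $H^*(\cS_C,\mathcal P)$, with $\Gm$ acting by scalar multiplication. A common eigenvector gives a character that splits the extension. So the line bundle $M'\mapsto\bigotimes_zM'|_z^{c_z}$ on $J_C$ is trivial.

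Pull this back along the Abel maps $p\mapsto\cO(p-p_0)$ of the components of the smooth locus of $C$. We find that $\cO(\sum c_zz)$ is trivial on the smooth locus. Hence the pullback of $M$ to the normalisation of $C$ lies in a countable set.

If $C$ has dual graph $\Gamma$, the support of $\mathcal K$ therefore meets $J_C$ in dimension at most $h^1(\Gamma)$. Over the locus of curves with this dual graph, the support has codimension in $J$ at least
\[
g-h^1(\Gamma)+|E|=g+|V|-1.
\]
This exceeds $g$ when $C$ is reducible. When $C$ is irreducible, the cohomology vanishes unless $M\cong\cO(-\sum x_ip_i)$~\cite[Theorem 1.2]{Ari}. So the support has codimension at least $g$, and $Z$ is its only possible component of codimension $g$.

Over smooth curves, $\mathcal K$ is a line bundle on $Z$ placed in degree $g$, by the calculation of the cohomology of the Poincar\'e bundle~\cite[Section 13]{Mum}. Thus $\ch(\mathcal K)$ is $(-1)^g[Z]$ plus terms of higher codimension. Now restrict to the zero section.
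\end{proof}

This also accounts for the special role of the one-part case. Let $\overline J\subset\oPic^1_{g,N}$ be the $\Klog$-semistable locus. No proper subcurve has degree divisible by $r$, so $\overline J$ is a smooth proper Deligne--Mumford stack~\cite[Corollary 4.4]{KP}. For $x=(d,-\nu)$, comparing the closed formulas in~\cite{GJV} and~\cite{BSSZ} gives $h_{g;(d),\nu}=d^{r-1}\int\DR_g(x)\,\psi_1^{r-1}$. Proposition~\ref{prop:DR} and Grothendieck--Riemann--Roch turn this into the ordinary intersection number
\[
h_{g;(d),\nu}=(-1)^g\,d^{r-1}\int_{\overline J}\psi_1^{r-1}\,\ch(\cL_x)\,\mathrm{td}(T_\pi),
\]
where $T_\pi$ is the virtual relative tangent bundle.

\section{Verification in low genus} \label{sec:verification}

\subsubsection*{Genus 0}

Take $m=n=2$, and suppose that $\mu_1$ is the largest of the four parts. We first compute $\pi_*\cL_x$ on $\oM_{0,4}\cong\mathbb P^1$ directly.

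Along the family $F=\cO((K-1)p_1)$, the bundle $\cL_x$ has degree $-(K-1)\mu_1$. At a boundary point, let $Y$ be the component containing $p_1$, and let $x_Y\geq0$ be the sum of its two weights. The limits allowed in $\oPic^K_{0,4}$ that are line bundles are $F(jY)$ for $-1\leq j\leq K$. This twist changes $\cL_x$ by $jx_Y$ times the boundary point.

A section of $\cL_x$ must be regular for every $j$, and the remaining sheaves lie in codimension two. The three values of $x_Y$ add up to $2\mu_1$, so
\[
\pi_*\cL_x\cong\cO\big(-(K+1)\mu_1\big).
\]
On the semistable locus, the same calculation gives degree $-\mu_1$ for even $K$ and degree $0$ for odd $K$, with no higher direct images. The difference of degrees is $2\mu_1\lceil K/2\rceil$. This is exactly the total length of the unstable terms~\eqref{eq:Ctau}, so $R^1\pi_*\cL_x=0$. Therefore
\[
\dim H^1(\oPic^K_{0,4},\cL_x)=(K+1)\mu_1-1,\qquad P(q)=1-q^2-\mu_1(1+q).
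\]
Both agree with Theorem~\ref{thm:main} and~\eqref{eq:max}.

\subsubsection*{Genus 1}

Take $\mu=\nu=(d)$. The only contributing reduced type with $k=2$ has two vertices joined by two edges. Thus
\[
\mathsf P(1)=\frac12\sum_{a=1}^{d-1}a(d-a)\,[\mathrm{pt}]=\frac{d^3-d}{12}\,[\mathrm{pt}],
\]
which matches the known value $h_{1;(d),(d)}=d(d^2-1)/24$. For $d=2$ the Hurwitz number $H_{1;(2),(2)}$ equals $\frac12$, whereas $P(1)$ is an integer. So the hypothesis attached to~\eqref{eq:euler} cannot be dropped.

\section{Generalisation to completed cycles} \label{sec:completed}

Let $N=m+n$ and $b\geq1$, and add markings $y_1,\dots,y_b$ of weight zero, so that $x=(\mu,-\nu,0,\dots,0)$. Let $\oM_{g,b}(\mathbb P^1;\mu,\nu)$ be the space of connected relative stable maps with labelled relative points, and let $\rho$ be its map to $\oM_{g,N+b}$. With $\omega$ denoting the point class of $\mathbb P^1$, define
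\[
\mathsf H_{g,b}(\mu,\nu)=\rho_*\Big(\prod_{j=1}^b\mathrm{ev}_j^*\omega\cap[\oM_{g,b}(\mathbb P^1;\mu,\nu)]^{\mathrm{vir}}\Big)\in H^{2(g+b-1)}(\oM_{g,N+b}).
\]
Its integrals against $\prod_j\psi_{y_j}^{k_j}$ are the stationary invariants $\langle\mu\,|\prod_j\tau_{k_j}(\omega)\,|\,\nu\rangle_g$. Up to normalisation, these are the double Hurwitz numbers with completed cycles of lengths $k_1+1,\dots,k_b+1$~\cite{OP}. They include the spin Hurwitz numbers considered in~\cite{DL}.

Let $\oPic^K_{g,N|b}\subset\oPic^K_{g,N+b}$ be the substack where $\chi(F_Y)\geq K$ for every subcurve $Y$ containing all of $y_1,\dots,y_b$. It is again independent of the ramification orders and of their chamber.

\begin{theorem} \label{thm:completed}
For all $g$, $\mu$, $\nu$ and $b\geq1$, as $K\to\infty$,
\[
\ch_{g+b-1}\big(R\pi_*(\cL_x|_{\oPic^K_{g,N|b}})\big)=(-1)^{g+b-1}\,\frac{K^{b-1}}{(b-1)!}\,\mathsf H_{g,b}(\mu,\nu)+O(K^{b-2})
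\]
in $H^{2(g+b-1)}(\oM_{g,N+b})$.
\end{theorem}

\begin{proof}
We first recall the degeneration formula for $\mathsf H_{g,b}$. Fix a total order on the $y_j$, and degenerate the target to a chain of $b$ lines carrying the point conditions in that order~\cite{Li}. A connected piece with one point condition pushes forward to a double ramification cycle. A piece with none pushes forward to zero, unless it is a trivial cover $z\mapsto z^w$, which contributes $1/w$. These facts are used in the same way for an elliptic target in~\cite[Section 1]{ObP}. The result is
\begin{equation} \label{eq:degeneration}
\mathsf H_{g,b}(\mu,\nu)=\sum_\Gamma\frac1{|\Aut\,\Gamma|}\sum_{\text{flows }w}\Big(\prod_ew_e\Big)\,\iota_{\Gamma*}\prod_v\DR_{g_v}(x(v)).
\end{equation}
Here $\Gamma$ runs over loopless stable graphs with $b$ vertices, each carrying one $y_j$, and the edges follow the chosen order.

For $K\geq1$, use the polarisation $\ell=\varepsilon\Klog+\sum_jy_j$, where $\varepsilon K(2g-2+N+b)<1$. We claim that $\oPic^K_{g,N|b}$ is the locus where $\chi(F)=K$ and all slopes lie in $[0,K]$.

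The lower bound on the slopes defines $\oPic^K_{g,N+b}$. The upper bound says that $K-\chi(F_Y)\leq K\ell(Y^c)$ for every $Y$, where $Y^c$ is the complementary subcurve. Given the lower bound, this is automatic if $Y^c$ contains some $y_j$. Otherwise $K\ell(Y^c)<1$, and it says that $\chi(F_Y)\geq K$. This proves the claim.

The substack is therefore open. Its types are those with all $\delta_v\geq0$, with $\sum\delta_v=K$, and with $\delta_v=0$ at each vertex carrying no $y_j$. We sum~\eqref{eq:chCtau} over these types.

The classes $\ch(\cC_\tau)$ are bounded independently of $K$. Indeed, tensoring $G_v$ with $\cO(-\lfloor s_v\rfloor\sum_{y_j\in C_v}y_j)$ preserves $\cL_{x(v)}$. It changes the semistability inequalities to
\[
\chi(G_Y)\geq(s_v-\lfloor s_v\rfloor)\,\#\{j:y_j\in Y\}+s_v\varepsilon\deg(\Klog|_Y).
\]
The right side is bounded, so only finitely many stacks occur after this twist.

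There are $O(K^{b-2})$ types in which fewer than $b$ vertices carry some $y_j$, and these go into the error term. By Proposition~\ref{prop:DR}, $\ch(\cC_\tau)$ vanishes in codimension below
\[
|E|+\sum_vg_v=g+|V|-1.
\]
So types with more than $b$ vertices do not contribute to $\ch_{g+b-1}$.

The remaining types have exactly $b$ vertices, each carrying one $y_j$. We may discard the $O(K^{b-2})$ types in which two of the $\delta_v$ agree. For the others, the choice of $\varepsilon$ ensures that the slopes are ordered in the same way as the $\delta_v$. Proposition~\ref{prop:DR} and~\eqref{eq:chCtau} give
\[
\ch_{g+b-1}(\cC_\tau)=\frac{(-1)^{g+b-1}}{|\Aut\,\Gamma|}\sum_{\text{flows }w}\Big(\prod_ew_e\Big)\,\iota_{\Gamma*}\prod_v\DR_{g_v}(x(v)).
\]
Each of the $b!$ orders of the $y_j$ is induced by $K^{b-1}/(b!\,(b-1)!)+O(K^{b-2})$ choices of $\delta$. For each order, the sum over $\Gamma$ equals $(-1)^{g+b-1}\mathsf H_{g,b}(\mu,\nu)$ by~\eqref{eq:degeneration}. Adding these contributions proves the theorem.
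\end{proof}

\end{document}
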